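\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}
\newcommand{\subnum}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{A short proof of Simpson's characterization of $\infty$-pretopoi}

Giraud's theorem recognizes a category of sheaves by properties which can be
checked inside the category. Simpson \cite{Simpson} gave a criterion of the same
kind for the homotopy theories $L(M)$ which Dwyer and Kan attach to model
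categories. He called the resulting objects {\em $\infty$-pretopoi}; their usual
name is now {\em presentable $\infty$-categories}. In abridged form the result
is as follows.

\begin{theorem}
{\rm (see Theorem \ref{main})}
An $\infty$-category has the form $L(M)$, for a cofibrantly generated model
category $M$ with small generators, if and only if it is cocomplete and is
generated under colimits by a set of small objects.
\end{theorem}

The full statement has two more conditions, concerning presheaves on a
$1$-category. This paper gives a short proof that all four are equivalent.

The most economical route that I know in the literature is Lurie's
\cite[5.5.1.1, \S 5.5.4, A.3.7.6]{HTT}. It treats combinatorial model
categories, and it rests on the theory of accessible $\infty$-categories, on the
existence theorem for Bousfield localizations, and on Dugger's presentation
theorem \cite{Dugger}. Beyond the combinatorial case, the closest work is that
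of Raptis and Rosick\'y \cite{RR}. They combine Dugger's method with the fat
small object argument of \cite{MRV} to treat model categories generated by maps
between presentable objects.

We use none of these results. The main saving is in the passage from $M$ to
$L(M)$, where no presentation of $M$ is constructed. Instead we repeat the cell
attachments of a complex inside a category of diagrams, indexed by a poset which
is fixed in advance (Lemma \ref{cells}). This gives generators for $L(M)$ in one
paragraph, and a second paragraph shows that they are small. The argument covers
the model categories just mentioned, and also topological spaces. In the other
direction, one lemma on simplicial presheaves (Lemma \ref{bounded}) gives both
the model structure and the generating set of trivial morphisms. We never have
to estimate the size of a fibrant replacement or of a localization.

The remaining ideas are older, and their proofs are included. Lemma
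\ref{subdivision} and its proof are due to Joyal and Stevenson, see
\cite{Stevenson} and \cite[\S 6.3.7]{Kerodon}. Proposition \ref{dense} follows the
argument of Gabriel and Ulmer for $1$-categories \cite{GU}, \cite[1.20]{AR}, and
the step $(iv)\Rightarrow(iii)$ is the usual argument with local objects. Lemma
\ref{bounded} is a cardinality argument in the manner of Bousfield
\cite{Bousfield} and Jardine \cite{Jardine}, as is the corresponding step of
\cite{Simpson}. Its interleaving of two sequences is familiar from the study of
limits of accessible categories \cite{Positselski}. The model structure at which
we arrive is Simpson's. The conclusion of Lemma \ref{cells} is close to
\cite[4.11, 5.1]{MRV}; the difference is in the proof, which needs no theory of
good colimits or of subcomplexes.

A caution about the statement is necessary: with the definitions exactly as
printed in \cite{Simpson}, the theorem is false. We test smallness on
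$\kappa$-directed diagrams, as is now standard, where \cite{Simpson} uses
sequences. Of the two notions of lifting in that paper we take the one with
mapping spaces, which is the one in its proof of $(iii)\Rightarrow(iv)$. We also
ask that both ends of the generating maps of $M$ be small, as its proof of
$(i)\Rightarrow(ii)$ does for the generating cofibrations. The last section,
which is not part of the proof, gives a counterexample to justify each of these
three choices.

\subnum{$\infty$-categories and presheaves}

We work with quasi-categories, called $\infty$-categories. This loses nothing,
since their theory is equivalent to those of simplicial categories and of Segal
categories \cite{Bergner}, \cite{JT}. As in \cite{Simpson}, mapping spaces are
assumed small. Write $\Ss$ for the $\infty$-category of spaces. For small $D$
put $\widehat{D}=\Fun(D^o,\Ss)$, with Yoneda embedding $h:D\to\widehat{D}$.

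The letters $\kappa,\lambda$ denote uncountable regular cardinals. A limit or
colimit has {\em size $<\kappa$} if it is indexed by a simplicial set with fewer
than $\kappa$ simplices. A poset is {\em $\kappa$-directed} if each subset with
fewer than $\kappa$ elements has an upper bound.

Besides the Yoneda lemma, we use the following textbook facts.

\begin{itemize}
\item[(A)] Colimits in $\widehat{D}$ are computed objectwise, and each presheaf
$X$ is the colimit of the $h(d)$ over its category of elements $D_{/X}$. If $A$
is cocomplete, a functor $g:D\to A$ extends uniquely along $h$ to a
colimit-preserving functor $\widehat{D}\to A$. This extension is left adjoint to
$i_g:X\mapsto\Map(g(-),X)$. \cite[\S 5.1, \S 5.2.6]{HTT}

\item[(B)] In $\Ss$, $\kappa$-filtered colimits commute with limits of size
$<\kappa$. Each small $\kappa$-filtered $\infty$-category receives a cofinal
functor from a $\kappa$-directed poset. \cite[\S 5.3.1, 5.3.3.3]{HTT}

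\item[(C)] If $\psi:B\to A$ has a fully faithful right adjoint, then $\psi$ is
the localization of $B$ at the arrows which it inverts. In particular
$\Fun(A,E)\to\Fun(B,E)$ is fully faithful for every $E$. \cite[5.2.7.12]{HTT}
\end{itemize}

\begin{lemma}
\label{subdivision}
Every small $\infty$-category $D$ receives a functor $\tau:C\to D$ from a small
$1$-category such that $\tau^*:\widehat{D}\to\widehat{C}$ is fully faithful.
\end{lemma}
{\em Proof:}
For a simplicial set $K$, let $C(K)$ be the nerve of its category of simplices
and $\tau:C(K)\to K$ the last vertex map. We show that
$\Fun(K,E)\to\Fun(C(K),E)$ is fully faithful for every $\infty$-category $E$.
The lemma is the case $K=D$, $E=\Ss^o$.

If $K=\Delta^n$, then $\tau$ has the fully faithful right adjoint
$k\mapsto([k]\subset[n])$, and (C) applies. In general $C(K)_p$ is the disjoint
union of the sets $K_{n_p}$ over the strings $[n_0]\to\dots\to[n_p]$, so $C(-)$
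preserves colimits and monomorphisms. Thus $\Fun(-,E)$ and $\Fun(C(-),E)$ both
take coproducts, pushouts along monomorphisms and increasing countable unions to
homotopy limits. A homotopy limit of fully faithful functors is fully faithful,
so we conclude by induction over the skeleta of $K$.
\eop

\subnum{Model categories and homotopy colimits}

Model categories are complete and cocomplete, and $q:M\to L(M)$ denotes the
localization at the weak equivalences. The next two facts hold in every model
category, without any hypothesis of generation.

\begin{itemize}
\item[(D)] For a small $1$-category $P$, the localization of $M^P$ at the
objectwise weak equivalences is $\Fun(P,L(M))$. The $\infty$-category $L(M)$ is
cocomplete, and $q$ takes homotopy colimits to colimits.
\cite[\S 7.7, \S 7.9, especially 7.9.8]{Cisinski}

\item[(E)] Every object $G$ has a cosimplicial resolution $G^\bullet$. Its terms
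are cofibrant, and $\Map(qG,qY)\simeq\Hom(G^\bullet,Y)$ naturally in the fibrant
object $Y$. \cite{DK}, see also \cite{ACK}
\end{itemize}

For simplicial sets, recall that directed colimits and pushouts along
monomorphisms are homotopy colimits, and that $K$ is the homotopy colimit over
$\Delta^o$ of the sets $K_n$.

Suppose $M$ is cofibrantly generated \cite[2.1.17]{Hovey}, with generating
cofibrations $I$ and generating trivial cofibrations $J$. A {\em cell complex}
is an object built from $\emptyset$ by a transfinite sequence of pushouts of
maps in $I$, one at each step. Every object is weakly equivalent to a cell
complex, and every cofibrant object is a retract of one.

Let $P$ be a poset. For $s\in P$ and $K\in M$, let $K[s]\in M^P$ have value $K$
at each $t\geq s$ and $\emptyset$ elsewhere. Then
$$
\Hom(K[s],Y)=\Hom(K,Y_s),\qquad \colim_P K[s]=K .
$$
A {\em cellular diagram} is a cell complex in $M^P$ for the maps
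$K[s]\to K'[s]$, where $s\in P$ and $K\to K'$ is in $I$. These maps are the
generating cofibrations of the projective model structure, whose fibrations and
weak equivalences are objectwise \cite[11.6.1]{Hirschhorn}. So the colimit of a
cellular diagram is a homotopy colimit. Also, a fibrant replacement followed by
the small object argument shows that every diagram is weakly equivalent to a
cellular diagram with fibrant values.

\subnum{Smallness and rearrangement of cells}

An object $Z$ of a cocomplete $\infty$-category $A$ is {\em $\kappa$-small in
$A$} if $\Map(Z,-)$ preserves $\kappa$-directed colimits. By (B) it then
preserves all $\kappa$-filtered colimits. An object $K$ of a cofibrantly
generated model category is {\em $\kappa$-small in $M$} if $\Hom(K,-)$ preserves
the colimits of cellular diagrams over $\kappa$-directed posets. In both cases
{\em small} means $\kappa$-small for some $\kappa$.

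Both conditions persist when $\kappa$ is increased, so one $\kappa$ serves for
any set of small objects. By (B) and its analogue for sets, the $\kappa$-small
objects are closed under retracts and under colimits of size $<\kappa$. Hence
{\em any small colimit of small objects is small}. Also by (B), an arrow between
$\kappa$-small objects of $A$ is $\kappa$-small in $\Fun(\Delta^1,A)$, since
mapping spaces there are fiber products of mapping spaces of $A$.

We say that $M$ has {\em small generators} if $I$ and $J$ can be chosen with
their sources and targets small in $M$. This holds when those objects are
presentable, and so in every combinatorial model category. It holds for
topological spaces, because a compact subset of a cell complex lies in a finite
subcomplex. We do not assume that the sources are cofibrant, nor that $M$ is
proper or simplicial.

\begin{lemma}
\label{cells}
Suppose the sources of the maps in $I$ are $\kappa$-small in $M$. Then every
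cell complex $X$ is the colimit of a cellular diagram whose values are cell
complexes with fewer than $\kappa$ cells.
\end{lemma}
{\em Proof:}
Write $X=X^\gamma$, where $X^{\alpha+1}=X^\alpha\sqcup_{K_\alpha}K'_\alpha$ for
$\alpha<\gamma$. Let $P$ be the poset of subsets of $\gamma$ with fewer than
$\kappa$ elements. It is $\kappa$-directed. We construct a sequence of cellular
diagrams $Y^\alpha\in M^P$ which $\colim_P$ takes to the sequence $X^\alpha$.

Start with $Y^0=\emptyset$, and take colimits at limit ordinals. Given
$Y^\alpha$, the attaching map $K_\alpha\to X^\alpha=\colim_P Y^\alpha$ factors
through some $Y^\alpha_{s(\alpha)}$. Enlarge $s(\alpha)$ so that it contains
$\alpha$, and put
$$
Y^{\alpha+1}=Y^\alpha\sqcup_{K_\alpha[s(\alpha)]}K'_\alpha[s(\alpha)] .
$$
Since $\colim_P$ preserves pushouts, $\colim_P Y^{\alpha+1}=X^{\alpha+1}$.

The value of $Y^\gamma$ at $t\in P$ is a cell complex with one cell for each
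$\alpha$ such that $s(\alpha)\subset t$. All such $\alpha$ belong to $t$, so
there are fewer than $\kappa$ of them.
\eop

\subnum{Generating objects and generating morphisms}

A set of objects {\em generates $A$ under colimits} if the only full subcategory
which contains it, and is closed under equivalences and small colimits, is $A$.

\begin{proposition}
\label{dense}
Let $A$ be cocomplete and generated under colimits by a set $\Gg$ of
$\kappa$-small objects. Let $D\subset A$ be the closure of $\Gg$ under colimits
of size $<\kappa$. Then $D$ is essentially small, its objects are
$\kappa$-small, and the restricted Yoneda functor $i:A\to\widehat{D}$ is fully
faithful.
\end{proposition}
{\em Proof:}
The closure is reached in $\kappa$ steps, each adding a set of $\kappa$-small
objects up to equivalence. This gives the first two assertions, and shows that
$i$ preserves $\kappa$-filtered colimits. Moreover $i$ reflects equivalences:
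for any arrow $f$, the objects $Z$ such that $\Map(Z,f)$ is an equivalence are
closed under colimits.

For $X\in A$, the $\infty$-category $D_{/X}$ has colimits of size $<\kappa$, so
it is $\kappa$-filtered. It is also the category of elements of $iX$. Therefore
$i$ takes the canonical map $\colim_{D_{/X}}d\to X$ to the equivalence
$\colim_{D_{/X}}h(d)\to iX$ of (A). So the canonical map is an equivalence, and
for every $Y$,
$$
\Map(X,Y)\simeq\lim\Map(d,Y)\simeq\lim\Map(h(d),iY)\simeq\Map(iX,iY).
$$
\eop

An arrow $p:X\to Y$ of an $\infty$-category has the {\em lifting property} for
$u:U\to V$ if
$$
\Map(V,X)\to\Map(U,X)\times_{\Map(U,Y)}\Map(V,Y)
$$
is an equivalence. For fixed $p$, the class of such $u$ is closed under pushouts
and transfinite composition, because mapping spaces turn colimits in the first
variable into limits. A subset $\Ff$ of a class $W$ of arrows {\em generates $W$
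in terms of lifting} if every arrow with the lifting property for $\Ff$ has it
for $W$.

\subnum{The main theorem}

Call an arrow {\em $\psi$-trivial} if the functor $\psi$ takes it to an
equivalence.

\begin{theorem}
\label{main}
For an $\infty$-category $A$, the following are equivalent.
\begin{itemize}
\item[(i)] $A\simeq L(M)$ for some cofibrantly generated model category $M$ with
small generators.
\item[(ii)] $A$ is cocomplete, and for some $\kappa$ it is generated under
colimits by a set of $\kappa$-small objects.
\item[(iii)] There are a small $1$-category $C$ and a functor $g:C\to A$ such
that $i=i_g:A\to\widehat{C}$ is fully faithful and has a left adjoint $\psi$,
and the objects $g(c)$ are small in $A$.
\item[(iv)] $A$ is cocomplete, and there are a small $1$-category $C$ and a
colimit-preserving functor $\psi:\widehat{C}\to A$ with two properties: it is
the localization at the $\psi$-trivial arrows, and some set of $\psi$-trivial
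arrows generates them all in terms of lifting.
\end{itemize}
Such an $A$ is also complete, and in (iii) the counit $\psi i\to 1_A$ is an
equivalence.
\end{theorem}

The last sentence is formal from (iii). A right adjoint is fully faithful
exactly when the counit is an equivalence, and a reflective subcategory of
$\widehat{C}$ is complete and cocomplete. We shall prove
$$
(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(i)
\qquad\mbox{and}\qquad (iii)\Leftrightarrow(iv).
$$

\subnum{The proof of $(i)\Rightarrow(ii)$}

By (D), $L(M)$ is cocomplete. Take $\kappa$ as in Lemma \ref{cells}. The cell
complexes with fewer than $\kappa$ cells form a set up to isomorphism, since
each step offers only a set of attaching maps. By that lemma and (D), every
object of $L(M)$ is a colimit of their images.

It remains to show that $qG$ is small in $L(M)$ for every $G\in M$. Cofibrant
objects are small in $M$, because they are obtained from the sources and targets
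of $I$ by colimits and retracts. Take a resolution $G^\bullet$, and choose
$\lambda$ so that all the $G^n$ and all the sources of $J$ are $\lambda$-small
in $M$. By (D), a $\lambda$-directed diagram in $L(M)$ is equivalent to $qY$ for
a cellular diagram $Y$ with fibrant values, and its colimit is $qZ$ where
$Z=\colim Y$. The object $Z$ is fibrant: a map to $Z$ from the source of some
$j\in J$ factors through a fibrant object $Y_s$, so it extends along $j$. By
(E), the map $\colim_s\Map(qG,qY_s)\to\Map(qG,qZ)$ is therefore represented by
the map of simplicial sets
$$
\colim_s\Hom(G^\bullet,Y_s)\to\Hom(G^\bullet,Z).
$$
This is an isomorphism by the choice of $\lambda$.

\subnum{The proof of $(ii)\Rightarrow(iii)$}

Take a small model of the subcategory $D$ of Proposition \ref{dense}, and
$\tau:C\to D$ as in Lemma \ref{subdivision}. Let $g$ be the composite
$C\to D\to A$. Its values are small. The functor $i_g$ is the composite of the
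fully faithful functors $A\to\widehat{D}\to\widehat{C}$, and it has a left
adjoint by (A).

\subnum{The proof of $(iii)\Rightarrow(iv)$}

The left adjoint $\psi$ preserves colimits, and it is a localization by (C). We
need the generating set. Note that $\psi h(c)\simeq g(c)$, since both objects
corepresent $X\mapsto(iX)(c)$.

Let $N$ be the $1$-category of simplicial presheaves on $C$. By (D), its
localization at the objectwise weak equivalences is a functor
$q:N\to\widehat{C}$. Every arrow of $\widehat{C}$ is equivalent to the image of
a monomorphism: apply (D) with $P=C^o\times[1]$ and take a mapping cylinder.
Put
$$
\Phi=\psi q:N\to A,
$$
and call a map of $N$ {\em trivial} if it is $\Phi$-trivial. Both $q$ and $\Phi$
preserve directed colimits and pushouts along monomorphisms. In particular,
trivial monomorphisms are closed under pushouts and transfinite composition.

Choose $\kappa$ so that $C$ has fewer than $\kappa$ arrows and every $g(c)$ is
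$\kappa$-small. Call $B\in N$ {\em bounded} if it has fewer than $\kappa$
simplices altogether. Every object of $N$ is the $\kappa$-directed union of its
bounded subobjects. If $B$ is bounded then $\Phi B$ is $\kappa$-small. Indeed
$qB$ is the colimit over $\Delta^o$ of the presheaves of sets $B_n$, and each
$B_n$ is a colimit of representables over its category of elements. All these
colimits have size $<\kappa$, and $\psi$ preserves them.

\begin{lemma}
\label{bounded}
Let $U\subset V$ be a trivial inclusion in $N$. Each simplex of $V$ lies in a
bounded subobject $B\subset V$ such that $B\cap U\subset B$ is trivial.
\end{lemma}
{\em Proof:}
For bounded $B\subset V$, consider the objects
$$
e_B=1_{\Phi(B\cap U)},\qquad f_B=\Phi(B\cap U\subset B)
$$
of $\Fun(\Delta^1,A)$, and the natural map $e_B\to f_B$. Its colimit over all
bounded $B$ is $1_{\Phi U}\to\Phi(U\subset V)$, which is an equivalence by
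hypothesis.

Each $f_B$ is $\kappa$-small. So the map $f_B\to\colim f\simeq\colim e$ factors,
up to homotopy, through $e_{B'}$ for some bounded $B'\supset B$. The composite
$f_B\to e_{B'}\to f_{B'}$ and the transition map $f_B\to f_{B'}$ become
homotopic in $\colim f$. By smallness again, they are homotopic after we enlarge
$B'$.

Start from a bounded $B_0$ containing the given simplex, and repeat this step.
We obtain $B_0\subset B_1\subset\cdots$ and a sequence
$$
f_{B_0}\to e_{B_1}\to f_{B_1}\to e_{B_2}\to f_{B_2}\to\cdots
$$
in which the composites $f_{B_n}\to f_{B_{n+1}}$ are homotopic to the transition
maps. The union $B$ of the $B_n$ is bounded, as $\kappa$ is regular and
uncountable. A diagram indexed by $\mathbb{N}$ is determined up to equivalence
by the homotopy classes of its successive arrows, so the displayed sequence has
colimit $\colim_n f_{B_n}\simeq f_B$. Its terms $e_{B_n}$ are cofinal, and they
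are invertible arrows of $A$. Hence $f_B$ is invertible.
\eop

Let $I$ be a set of representatives for the inclusions between bounded objects
of $N$, and let $J\subset I$ consist of the trivial ones.

\begin{corollary}
\label{exhaust}
Every trivial monomorphism of $N$ is a transfinite composite of pushouts of maps
in $J$. Every monomorphism is a transfinite composite of pushouts of maps in
$I$.
\end{corollary}
{\em Proof:}
Let $U\subset V$ be trivial. If $U\neq V$, apply Lemma \ref{bounded} to a
simplex outside $U$. The inclusion $U\subset U\cup B$ is a pushout of
$B\cap U\subset B$, so it is trivial. Then $U\cup B\subset V$ is trivial by two
out of three. Repeat with $U\cup B$ in place of $U$, taking unions at limit
stages. The inclusion into $V$ stays trivial because $\Phi$ preserves directed
colimits, and the process ends at $V$. For the second assertion do the same with
any bounded $B$ not contained in $U$.
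\eop

Every $\psi$-trivial arrow of $\widehat{C}$ is equivalent to the image of a
trivial monomorphism. By the corollary it is a transfinite composite of pushouts
of arrows in $q(J)$. So $q(J)$ generates the $\psi$-trivial arrows in terms of
lifting, which proves (iv).

\subnum{The proof of $(iii)\Rightarrow(i)$}

We keep the notation of the last section. Let $M$ be the category $N$, with the
monomorphisms as cofibrations, the trivial maps as weak equivalences, and
$J^\square$ as fibrations. Here $(-)^\square$ denotes the ordinary right lifting
class. The three classes are closed under retracts, and the weak equivalences
satisfy two out of three.

Every object of $N$ is presentable, so the small object argument applies to $I$
and $J$, and their sources and targets are small. With Corollary \ref{exhaust}
we get two weak factorization systems,
$$
(\mbox{monomorphisms},\,I^\square)\qquad\mbox{and}\qquad
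(\mbox{trivial monomorphisms},\,J^\square).
$$
To have a model category we need only identify $I^\square$ with the trivial
fibrations. A map in $I^\square$ is a fibration since $J\subset I$. It lifts
against the inclusions $h(c)\times\partial\Delta^n\subset h(c)\times\Delta^n$,
so it is an objectwise weak equivalence, and hence trivial. Conversely, factor a
trivial fibration as $p=rj$ with $j$ a monomorphism and $r\in I^\square$. Then
$j$ is trivial by two out of three, so $p$ lifts against $j$. This makes $p$ a
retract of $r$, so $p\in I^\square$.

Finally, $\Phi$ is the composite of the localizations $q$ and $\psi$, and every
arrow inverted by $\psi$ is equivalent to the image of a trivial map. By the
universal property, $\Phi$ is the localization of $N$ at the trivial maps. Thus
$L(M)\simeq A$.

\subnum{The proof of $(iv)\Rightarrow(iii)$}

Put $g=\psi h$. By (A), $\psi$ is left adjoint to $i=i_g$. As $\psi$ is a
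localization, the restriction $\Fun(A^o,\Ss)\to\Fun(\widehat{C}^o,\Ss)$, formed
in a larger universe, is fully faithful. It takes $\Map(-,X)$ to $\Map(-,iX)$,
naturally in $X$, so $i$ is fully faithful by the Yoneda lemma. The triangle
identities then show that the unit $\eta_Y:Y\to i\psi Y$ is always
$\psi$-trivial, and is an equivalence when $Y$ is in the image of $i$.

Let $\Ff$ be the given generating set. Call $Y\in\widehat{C}$ {\em local} if
$\Map(u,Y)$ is an equivalence for all $u\in\Ff$, that is, if $Y\to\ast$ has the
lifting property for $\Ff$. Each $iX$ is local by adjunction. Conversely, if $Y$
is local then $Y\to\ast$ has the lifting property for $\eta_Y$, so $Y$ is a
retract of $i\psi Y$. Then $\eta_Y$ is a retract of the equivalence
$\eta_{i\psi Y}$, and so is an equivalence. The essential image of $i$ therefore
consists exactly of the local objects.

Every object of $\widehat{C}$ is small, being a colimit of representables.
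Choose $\kappa$ so that the sources and targets of $\Ff$ are $\kappa$-small. The
local objects are then closed under $\kappa$-directed colimits, so $i$ preserves
these colimits. Hence so does $\Map(g(c),-)=i(-)(c)$, and $g(c)$ is
$\kappa$-small. This proves (iii), and with it Theorem \ref{main}.
\eop

\subnum{Why the definitions are read in this way}

{\em Lifting in the homotopy category.} The first definition of lifting in
\cite{Simpson} asks for diagonals in commutative squares of $ho(\widehat{C})$.
With that definition, (iv) fails for $A=\mathrm{Set}$, which satisfies (ii). Let
$\psi:\widehat{C}\to\mathrm{Set}$ be a colimit-preserving localization, so that
$C$ is nonempty, and let $\Ff$ be any set of arrows. Arlin and Christensen
\cite[Theorem 2.1 and its proof]{AC} show that, for any set of spaces, there is
a map $p$ of connected spaces which is not an equivalence but induces bijections
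on homotopy classes of maps from all spaces in the set. Apply this to the spaces
$\colim_{C^o}U$, for $U$ a source or target in $\Ff$, and regard $p$ as a map of
constant presheaves. It induces bijections on homotopy classes of maps from each
such $U$, so it lifts against $\Ff$ in $ho(\widehat{C})$. It is $\psi$-trivial,
because $\psi$ takes the constant presheaf on any connected space to the set
$\psi(\ast)$. But it is not invertible, so it does not lift against itself.

\medskip

{\em Sequences of large length.} In \cite{Simpson}, smallness is tested on the
sequences indexed by all ordinals of cardinality at least some $\beta$. These
include $\beta+\omega$, so mapping out of a small object would commute with
countable sequential colimits. In the poset $[0,1]$ only $0$ has this property,
so (ii) would fail. However, $[0,1]$ satisfies our (ii) for any
$\kappa>2^{\aleph_0}$. Hence it satisfies (iv), a condition which does not
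mention small objects.

\medskip

{\em Sequences of large cofinality.} The natural repair is to test on ordinals
of large cofinality, as in \cite{Hovey}. This is still not enough.

\begin{proposition}
\label{example}
There is a cofibrantly generated model category $E$ such that $L(E)$ does not
satisfy (iv), although for every source or target $K$ of a generating map,
$\Hom(K,-)$ preserves the colimits of all well-ordered chains of uncountable
cofinality.
\end{proposition}
{\em Proof:}
A graph is a set with a binary relation, and a clique is a set of vertices any
two distinct members of which are related in both directions. Let $\Sigma$ be
the proper class of uncountable strong limit cardinals of countable cofinality.
If the graph $X$ has a loop, let $TX$ be a point. Otherwise put
$$
TX=\{\mu\in\Sigma:\ X\mbox{ has a clique of every cardinality }\nu<\mu\}.
$$
This is a set, as its elements are at most $|X|$. A map into a loopless graph
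has loopless source and is injective on cliques, so $T$ is a functor from graphs
to sets.

We claim that $T$ preserves the colimit $X$ of any chain
$(X_\alpha)_{\alpha<\lambda}$ with $\lambda$ regular and uncountable. If $X$ has
a loop then so does some $X_\alpha$, and the claim is clear. Otherwise, given
$\mu\in TX$, we must find $\alpha$ with $\mu\in TX_\alpha$. As $\mu$ has
countable cofinality, it is enough to find, for each infinite $\nu<\mu$, a
clique of size $\nu$ in some $X_\alpha$. Given a clique in $X$, choose
representatives of its vertices, and colour each pair by a stage at which the
two representatives exist and are related in both directions. If $\lambda>\mu$,
use a clique of size $\nu$; its colours are bounded below $\lambda$. If not,
then $\lambda<\mu$ since $\mu$ is singular. Put $\theta=\max(\nu,\lambda)$ and
use a clique of size $(2^\theta)^+<\mu$. By the Erd\H{o}s--Rado theorem
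\cite{ER}, any colouring of its pairs with $\theta$ colours is constant on the
pairs from some subset of size $\theta^+$. This proves the claim.

Let $E$ be the category of triples $(X,S,a)$, with $X$ a graph, $S$ a set and
$a:TX\to S$. Limits are computed componentwise. The colimit of a diagram
$(X_j,S_j,a_j)$ has graph $X=\colim X_j$ and set
$TX\sqcup_{\colim TX_j}\colim S_j$. Let $G_0,G_1,G_2$ be the objects consisting
respectively of a vertex, an edge with two distinct ends, and a single element
of $S$. They corepresent the vertices, the edges and $S$. These three functors
jointly reflect isomorphisms, and by the claim they preserve colimits of chains
of uncountable cofinality. As in \cite{Rosicky} and \cite{RR}, give $E$ the
model structure whose weak equivalences are the isomorphisms. It is generated by
$J=\emptyset$ and the set $I$ of maps $\emptyset\to G_k$ and
$G_k\sqcup G_k\to G_k$. We have $L(E)=E$.

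Given $\kappa$, choose $\mu\in\Sigma$ above it, and let $X$ be the loopless
clique of size $\mu$. Then $(X,TX,1)$ is the $\kappa$-directed colimit of the
$(X',TX',1)$, for the subcliques $X'$ of size $<\kappa$. The element $\mu\in TX$
lies in no $TX'$. So $G_2$ is not small in $L(E)$. Under (ii) every object is
small, so $L(E)$ fails (ii), and therefore (iv).
\eop

In particular $E$ is not Quillen equivalent to a combinatorial model category.
The existence of such a cofibrantly generated model category is left open in
\cite{RR}.

\medskip

{\em The targets of the generators.} If only the sources were required to be
small, the theorem would imply Vop\v{e}nka's principle, and so could not be
proved in ZFC. To see this we adapt the example \cite[6.12]{AR} used in
\cite{Rosicky}. If the principle fails, there is a proper class $\mathcal{R}$ of
graphs with no maps between them except identities. Let $TX$ be a point if some
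member of $\mathcal{R}$ maps to $X$, and empty otherwise. Define $E$ as above,
but allow only sets $S$ with at most one element; colimits are obtained from the
previous formula by collapsing a nonempty $S$ to a point. The generator
$G_2\sqcup G_2\to G_2$ is now an isomorphism and may be omitted, and the sources
of the other generators are finitely presentable. Given $\kappa$, take
$X\in\mathcal{R}$ with at least $\kappa$ vertices. Then $TX$ is a point, while
$TX'$ is empty for every subgraph $X'$ with fewer than $\kappa$ vertices. As
before, $G_2$ is not small in $L(E)$, and (ii) fails.

\end{document}
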